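\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bX}{\mathbf{X}}
\allowdisplaybreaks

\begin{document}
\title{The Constant Term in the Redundancy of Exact Channel Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unnormalized redundancy of exactly synthesizing $n$ copies of a non-singular channel grows as $\frac12\log n$. Existing bounds leave the next term undetermined. We find it for a class of channels that includes the Gaussian channel and other smooth channels with a continuous input, both for conditional entropy and for prefix-free length. The main step is a converse showing that no codebook covers the source better than a Poisson codebook. We also show that the formula fails for some discrete channels.
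\end{abstract}

\section{Introduction}
A quantizer divides the source space into cells, and its efficiency depends on how well cells of the ideal shape fit together. The same question arises for the randomized quantizers used in dithering and in learned compression. There the reconstruction must follow a prescribed conditional law given the source. The task of producing it from a short message and common randomness is called \emph{channel synthesis}.

Sriramu and Wagner~\cite{SW} showed that $n$ copies of a non-singular channel can be synthesized using $\frac12\log n+o(\log n)$ bits more than the mutual information, and that the coefficient $\frac12$ is optimal for full-support discrete channels. Later work extended the converse and sharpened the upper bound. A gap of constant order remains. In effect, the known converse allows the ideal cells to tile the source space perfectly, whereas the known schemes use random codebooks, whose cells overlap.

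We show that the overlap cannot be avoided for channels that we call \emph{diffusive}. Roughly, these are the channels whose input can be perturbed so that the likelihood of the output changes only slightly. Their minimum expected message length is
\begin{equation}\label{eq:intro}
\frac{nI+\frac12\ln(2\pi e\,nV)-\gamma}{\ln 2}+\kappa+o(1)\quad\text{bits}.
\end{equation}
Here $I$ is the mutual information in nats, $V$ is the conditional variance of the information density given the output, and $\gamma$ is Euler's constant. The explicit constant $\kappa\approx1.573\times10^{-6}$ is the cost of requiring integer codeword lengths.

The converse perturbs the source block without changing its law. The log-likelihoods of the competing codewords then receive approximately Gaussian increments. We show that, for any codebook, invariance of the law forces these increments to be nonnegatively correlated. Slepian's inequality then says that independent codewords are the best case.

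\section{Background}
Bennett et al.~\cite{Bennett} studied exact synthesis with unlimited common randomness. One-shot schemes were given by Harsha et al.~\cite{Harsha} and by Li and El Gamal~\cite{LEG}, who introduced the Poisson functional representation. Flamich, Sriramu and Wagner~\cite{FSW} extended the converse of~\cite{SW} beyond discrete channels, using the quantity now called the functional information. Hill et al.~\cite{Hill}, Flamich et al.~\cite{FHAL} and Li~\cite{Li} showed that this quantity is achievable to within one nat. Li also found the best constant in the one-shot bound that depends only on the mutual information, by means of an example that is not i.i.d. Fan~\cite{Fan} obtained related redundancy results for lossy source coding.

Our converse borrows its viewpoint from the theory of stationary competing particles of Ruzmaikina and Aizenman~\cite{RA} and Arguin and Aizenman~\cite{AA}. Its correlation step is an analogue of Talagrand's positivity principle for spin glasses~\cite{Tal}, although we use no results from these works. Hoehner and Kur~\cite{HK} study the geometric counterpart, namely whether random partial coverings of a high-dimensional sphere are optimal.

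\section{Problem Setup}
Let $p_{XY}$ be a distribution on a product of Polish spaces with $I=I(X;Y)<\infty$. Information is measured in nats, and $\beta=\ln2$. Put
\begin{equation}
r=\frac{dp_{XY}}{d(p_X\times p_Y)},\qquad \imath(x;y)=\ln r(x,y),\qquad m(y)=\E[\imath(X;Y)\mid Y=y],\qquad V=\E\big[(\imath(X;Y)-m(Y))^2\big].
\end{equation}
The channel is non-singular in the sense of~\cite{SW} exactly when $V>0$. \emph{We assume throughout that $0<V<\infty$.} In particular $I>0$. On blocks, $r$ is extended multiplicatively, and $\imath$ and $m$ additively.

\begin{definition}
An $n$-length code consists of common randomness $U$ independent of $X^n$, an encoder $\mathsf{enc}(x^n,u)\in\{0,1\}^*$ whose range is prefix-free for each $u$, and a decoder $\mathsf{dec}$. It simulates the channel if $X^n$ and $Y^n=\mathsf{dec}(\mathsf{enc}(X^n,U),U)$ are jointly i.i.d.\ $p_{XY}$.
\end{definition}

\begin{definition}
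Among codes that simulate the channel, $nR_n$ is the infimum of the expected message length in bits, and $H_n$ is the infimum of $H(Y^n|U)$. We write $L_n=\beta nR_n$, so that $H_n\le L_n\le H_n+\beta$.
\end{definition}

We compare these costs with
\begin{equation}
A_n=nI+\tfrac12\ln(2\pi e\,nV).
\end{equation}
Let $\phi_n$ be the $N(0,nV)$ density and $c_n=\frac12\ln(2\pi nV)$. Abbreviating $\imath=\imath(X^n;Y^n)$ and $m=m(Y^n)$, define
\begin{equation}\label{eq:Phi}
Z=\frac{\imath-m}{\sqrt{nV}},\qquad \Phi=\imath-\ln\phi_n(\imath-m)=\imath+c_n+\frac{Z^2}{2}.
\end{equation}
Then $Z$ is asymptotically standard normal, $\E Z^2=1$, and $\E\Phi=A_n$.

\section{Prior Results}
By~\cite{SW,FSW}, both $H_n$ and $L_n$ equal $nI+\frac12\ln n+o(\ln n)$. The best upper bound is due to Li~\cite[Sec.~IV]{Li}:
\begin{equation}\label{eq:Li}
H_n\le nI+\tfrac12\ln\big(2\pi e(nV+\pi^2/6)\big)-\gamma=A_n-\gamma+O(1/n).
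\end{equation}
The best general lower bound is the functional information~\cite{FSW,FHAL}, which is at most $A_n-1+O(1/n)$~\cite{Li,Fan}. These bounds therefore leave a gap of at least $1-\gamma$ nats, or about $0.61$ bits, for $H_n$. For $L_n$ the gap is one bit larger. For singular channels, $H_n-nI$ is known to lie in $[0,1]$~\cite{FHAL}.

\section{Results}
\begin{definition}\label{def:diff}
Let $0<\epsilon\le\frac12$. The distribution $p_{XY}$ is \emph{$\epsilon$-diffusive} if there is a random variable $X'$ such that $(X,X')$ is exchangeable, $X'-X-Y$ is a Markov chain, and $\Delta=\imath(X';Y)-\imath(X;Y)$ satisfies
\begin{equation}\label{eq:diff}
\Pr(|\Delta|>\epsilon)<\epsilon\,\E\big[\Delta^2 1\{|\Delta|\le\epsilon\}\big].
\end{equation}
It is \emph{diffusive} if this holds for every such $\epsilon$.
\end{definition}

The condition becomes weaker as $\epsilon$ grows. Lemma~\ref{lem:examples} in the Appendix shows that the following are diffusive:
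\begin{enumerate}[i)]
\item any channel on $\mathcal X=\R^d$ that is differentiable in quadratic mean with positive definite Fisher information, such as additive Gaussian noise, with any input law that is not purely atomic;
\item any channel with finite output alphabet for which the law of the row $p_{Y|X}(\cdot|X)$ is not purely atomic.
\end{enumerate}

We also need two arithmetic notions. The numbers $\theta$ for which $e^{\ii\theta\imath(X;Y)}$ is almost surely a function of $Y$ form a closed subgroup of $\R$, which is proper because $V>0$. We write it as $(2\pi/h)\Z$ and call $h$ the \emph{span}, with $h=0$ for the trivial group. Put $C_h=h/(1-e^{-h})$ and $C_0=1$. Next, $p_{XY}$ is \emph{aperiodic} if there is no integer $k\ge1$ for which $e^{2\pi\ii k\imath(X;Y)/\beta}$ is almost surely a function of $X$. By Lemma~\ref{lem:arith}, an $\epsilon$-diffusive distribution has $h\le\epsilon$, and a diffusive one is aperiodic.

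Finally, let $G$ have the Gumbel density $g(s)=e^{-s}\exp(-e^{-s})$, so that $\E G=\gamma$. With $\{\cdot\}$ denoting the fractional part, define
\begin{equation}
\psi(s)=\E\Big\{\frac{G-s}{\beta}\Big\}-\frac12,\qquad \kappa=\max_s\psi(s)=\psi(s_0),\quad s_0\in[0,\beta).
\end{equation}

\begin{theorem}[Achievability]\label{thm:ach}
If $p_{XY}$ is aperiodic, then $\limsup_n(L_n-A_n)\le-\gamma+\beta\kappa$.
\end{theorem}

\begin{theorem}[Converse]\label{thm:conv}
\leavevmode
\begin{enumerate}[i)]
\item For every $p_{XY}$, $\liminf_n(H_n-A_n)\ge-1-\ln C_h$.
\item For every $\delta>0$ there is an $\epsilon>0$ such that every $\epsilon$-diffusive $p_{XY}$ satisfies
\begin{equation}
\liminf_n(H_n-A_n)\ge-\gamma-\delta,
\end{equation}
and, if it is also aperiodic,
\begin{equation}
\liminf_n(L_n-A_n)\ge-\gamma+\beta\kappa-\delta.
\end{equation}
\end{enumerate}
\end{theorem}

Part i) is a union bound. With~(\ref{eq:Li}) it gives $L_n=A_n+O(1)$ for all channels considered here. Part ii) is the main contribution. Combining it with Theorem~\ref{thm:ach}, Lemma~\ref{lem:arith} and~(\ref{eq:Li}) proves the following.

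\begin{theorem}[Exact Constant]\label{thm:main}
If $p_{XY}$ is diffusive, then
\begin{equation}
H_n=A_n-\gamma+o(1)\qquad\text{and}\qquad L_n=A_n-\gamma+\beta\kappa+o(1).
\end{equation}
\end{theorem}

For these channels, then, Li's bound is tight and the functional information is not asymptotically achievable. For example, the Gaussian channel with a Gaussian input and signal-to-noise ratio $P$ satisfies~(\ref{eq:intro}) with $I=\frac12\ln(1+P)$ and $V=P(P+2)/(2(1+P)^2)$.

One would like Theorem~\ref{thm:main} to hold for every non-singular channel. This is false, because linear codes can beat~(\ref{eq:Li}) by an arbitrarily large constant. The proof is in the Appendix.

\begin{theorem}[Non-universality]\label{thm:counter}
Let $X$ be uniform on $\{0,1\}$ and $Y=XN$, where $N$ is independent of $X$ and uniform on the field $\mathbb F_q$. Then $V>0$ and $\limsup_n(H_n-A_n)\le-\ln\ln q+\delta_q$, where $\delta_q\to0$ as $q\to\infty$.
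\end{theorem}

This channel has $h=\ln q$, so the dependence on $h$ in Theorem~\ref{thm:conv}~i) is also necessary.

We do not determine the constant for a fixed channel with a finite input alphabet. The binary symmetric channel with crossover probability $p$ is $\epsilon$-diffusive when $0<|\ln\frac{1-p}{p}|\le\epsilon$, as is seen by taking $X'$ to be an independent copy of $X$. Hence all limit points of $H_n-A_n$ tend to $-\gamma$ as $p\to\frac12$. Whether they equal $-\gamma$ for fixed $p$ remains open.

\section{Achievability}
Rounding the lengths of an entropy code loses a fraction of a bit. We instead give the codewords integer lengths from the start and let the encoder take these into account. The encoder would like to choose the codeword whose length $\ell$ maximizes $\Phi-\ell$, and this maximum is approximately Gumbel. However, exact synthesis forces $\Phi-\ell$ to be asymptotically uniform modulo $\beta$, which the Gumbel law is not. The constant $\kappa$ pays for the correction.

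\begin{lemma}\label{lem:equi}
If $p_{XY}$ is aperiodic and $F$ is bounded, $\beta$-periodic and Riemann integrable, then $\E[F(\Phi)\mid X^n]\to\beta^{-1}\int_0^\beta F$ in $L^1$.
\end{lemma}
\begin{proof}
By bounding $F$ between trigonometric polynomials, it suffices to treat $F(s)=e^{\ii\omega s}$ with $\omega=2\pi k/\beta$ and $k\ne0$. Fix $N$. Deleting the first $N$ summands from $Z$ changes $Z^2$ by a quantity that tends to zero in probability. The outputs are independent given $X^n$, so
\begin{equation}
\limsup_n\E\big|\E[e^{\ii\omega\Phi}\mid X^n]\big|\le\Big(\E\big|\E[e^{\ii\omega\imath(X;Y)}\mid X]\big|\Big)^N .
\end{equation}
The base on the right is less than one by aperiodicity. Let $N\to\infty$.
\end{proof}

\subsection{Selection Algorithm}
We use the standard thinning, marking, mapping and Mecke theorems for Poisson processes~\cite{LP}.

\begin{lemma}\label{lem:select}
There is a continuous, positive, decreasing probability density $f$ on $(0,\infty)$, equal to $e^{-t}$ outside a compact subinterval, such that
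\begin{equation}\label{eq:f}
\sum_{k\in\Z}\beta\,2^kt\,f(2^kt)=1\quad\text{for all }t>0,\qquad \int_0^\infty f(t)\ln t\,dt=-\gamma+\beta\kappa .
\end{equation}
Moreover, there is a randomized rule that selects one point of a unit-rate Poisson process on $(0,\infty)$ so that the selected point has density $f$.
\end{lemma}
\begin{proof}
Let $\omega_k=2\pi k/\beta$. The Fourier series of the fractional part and the identity $\E e^{\ii\omega G}=\Gamma(1-\ii\omega)$ give
\begin{equation}
\psi(s)=-\sum_{k\ne0}\frac{\Gamma(1-\ii\omega_k)}{2\pi\ii k}e^{-\ii\omega_ks},\qquad |\Gamma(1-\ii\omega)|^2=\frac{\pi\omega}{\sinh\pi\omega}.
\end{equation}
The first harmonic has amplitude $1.573\ldots\times10^{-6}$, the second has amplitude below $10^{-12}$, and each further amplitude is smaller by a factor exceeding $10^5$. This gives the stated value of $\kappa$ and the bound $|\psi'|+|\psi''|<10^{-3}$. Differentiating the definition of $\psi$ gives $\psi'(s)=\sum_kg(s+k\beta)-1/\beta$.

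Define
\begin{equation}
g_*(s)=g(s)-\psi'(s)1\{s_0\le s\le s_0+\beta\},\qquad f(e^{-s})=e^sg_*(s).
\end{equation}
These functions are continuous because $\psi'(s_0)=0$. We have $\sum_kg_*(s+k\beta)=1/\beta$. Since $\psi$ has mean zero, integration by parts gives $\int sg_*(s)\,ds=\gamma-\beta\kappa$. This proves~(\ref{eq:f}). On $[s_0,s_0+\beta]\subset[0,2\beta]$, the derivative of $e^sg_*(s)$ is $g-e^s(\psi'+\psi'')\ge\frac14e^{-1/4}-0.004>0$. Thus $f$ is strictly decreasing, and hence positive.

Let $J=[t_0/2,t_0]$ with $t_0=e^{-s_0}$. For $t=e^{-s}\in J$,
\begin{equation}
\int_{t_0/2}^t\big(e^{-v}-f(v)\big)\,dv=\kappa-\psi(s)\ge0,
\end{equation}
with equality at $t=t_0$. Both $f$ and $e^{-v}$ are decreasing. By the Hardy--Littlewood--P\'olya criterion, $f(\tau)$ therefore precedes $e^{-\tau}$ in the convex order when $\tau$ is uniform on $J$. Strassen's theorem~\cite{Strassen} states that variables in convex order have a martingale coupling. As both functions are injective, we obtain $\tau,\tau'$, each uniform on $J$, with $\E[e^{-\tau'}\mid\tau]=f(\tau)$.

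Displace each Poisson point in $J$ independently according to the law of $\tau'$ given $\tau$, and leave the other points fixed. Select the point whose new position is smallest. The new positions again form a unit-rate Poisson process. By the Mecke formula, the original position of the selected point has density $\E[e^{-\tau'}\mid\tau=t]=f(t)$ on $J$, and $e^{-t}$ elsewhere.
\end{proof}

\subsection{Achievability Scheme}
In this subsection $x$ and $y$ denote blocks, and $P_x=p_{Y^n|X^n=x}$. Fix an integer $j\ge2$, let $\delta=2^{-j}$, and assume $nV\ge1$. All randomness below is included in $U$.

\begin{enumerate}
\item (\emph{Codebook}) Draw a Poisson process of pairs $(y,\ell)\in\mathcal Y^n\times\beta\Z$ with intensity
\begin{equation}
\mu(dy,\ell)=(1-2\delta)\,\beta e^{\ell}\phi_n(\ell-m(y))\,1\{\ell\ge\sqrt n\}\,p_{Y^n}(dy).
\end{equation}
Let $\mathcal K$ be the sum of $e^{-\ell}$ over its points. If $\mathcal K\le1-\delta$, use Kraft's inequality to build a prefix-free code with a string of $\ell/\beta$ bits for each point and an escape string of $j$ bits. Otherwise use only the escape string.

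\item (\emph{Thinning}) Given $x$, discard the points with $r(x,y)=0$. For the others, put
\begin{equation}
t=(1-2\delta)e^{\ell-\Phi(x,y)},\qquad w=\frac{\phi_n(\ell-m(y))}{\phi_n(\imath(x;y)-m(y))}\,1\{\ell\ge\sqrt n\}.
\end{equation}
Their intensity is $\beta tw\,P_x(dy)$. Thin it to $\mu_x(dy,\ell)=\beta t\min(w,1)P_x(dy)$. Define also the target law
\begin{equation}
\nu_x(dy,\ell)=\beta tf(t)P_x(dy).
\end{equation}
By~(\ref{eq:f}), $\nu_x$ is a probability measure with $y$-marginal $P_x$.

\item (\emph{Proposal}) Let $\Lambda_x(v)=\mu_x(t\le v)$, which is at most $2\beta v$. Give each point an independent position $\hat t$ uniform on $[\Lambda_x(t-),\Lambda_x(t)]$. These positions form a unit-rate Poisson process on $(0,\Lambda_x(\infty))$. Extend it to $(0,\infty)$ with dummy points, and select a point by Lemma~\ref{lem:select}.

\item (\emph{Primary Scheme}) Let $\tilde\nu_x$ be the law of the selected pair, averaged over $U$ and restricted to the event that it is not a dummy and $\mathcal K\le1-\delta$. On that event, accept the pair with probability $\min(1,d\nu_x/d\tilde\nu_x)$ and send its string. The accepted pair has the sub-probability law $\nu_x\wedge\tilde\nu_x$. Denote its mass by $1-\alpha(x)$.

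\item (\emph{Auxiliary Scheme}) If nothing is accepted, send the escape string and apply the Poisson functional representation~\cite{LEG} to the residual law, as follows. The $y$-marginal of $\nu_x-\nu_x\wedge\tilde\nu_x$ has the form $\alpha(x)r'(x,y)p_{Y^n}(dy)$, with $r'\le r/\alpha$. From an independent Poisson process $(T_i,\bar Y_i)$ with intensity $dv\times p_{Y^n}$, choose the point minimizing $T_i/r'(x,\bar Y_i)$. Send its index using a Shannon code for the weights $e^{-\chi(T_i,\bar Y_i)}/\mathcal K'$, where $\mathcal K'$ is the normalizing sum and
\begin{equation}
\chi(v,y)=\ln\big(2v\sqrt{nV}\big)+\frac{|\ln v-m(y)|}{\sqrt{nV}} .
\end{equation}
Since $\int_0^\infty e^{-\chi(v,y)}dv=1$, we have $\E\mathcal K'=1$.

\item The decoder outputs the word named by the message.
\end{enumerate}

\subsubsection{Validity}
\begin{lemma}\label{lem:valid}
The scheme simulates the channel. If $p_{XY}$ is aperiodic, then $\E\alpha(X^n)\to0$.
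\end{lemma}
\begin{proof}
By the mapping theorem, the auxiliary word has law $r'(x,y)p_{Y^n}(dy)$, and the minimum value $\mathsf E$ of $T_i/r'(x,\bar Y_i)$ is an independent unit exponential. The two branches therefore contribute output laws that add up to $P_x$. This proves the first claim.

For the second, work under the law $\nu=p_{X^n}(dx)\nu_x(dy,\ell)$, under which $(x,y)$ is i.i.d.\ $p_{XY}$. For a function $F$, the sum $\sum_\ell\beta tf(t)F(t)$ is a $\beta$-periodic function of $\Phi$ with mean $\int Ff$. For $F(t)=(\ln t)^2$ this sum is bounded. Together with Lemma~\ref{lem:equi} for $F(t)=\ln t$, this gives
\begin{equation}\label{eq:lnt}
\E_\nu(\ln t)^2=O(1),\qquad \E_\nu\ln t\to-\gamma+\beta\kappa .
\end{equation}
Consequently $(\ell-\imath)/\sqrt n\to0$ in probability. Since $Z$ is tight and $\imath/n\to I>0$, it follows that $w\to1$ in probability.

Now $\Lambda_x(v)=\int\min(w,1)1\{t\le v\}f(t)^{-1}d\nu_x$, and $1/f$ is bounded on $(0,v]$. Lemma~\ref{lem:equi} therefore gives $\Lambda_{X^n}(v)\to v$ in probability. By monotonicity, the convergence is locally uniform in $v$.

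Without the restriction on $\mathcal K$, the non-dummy proposal has density $\min(w,1)\E[f(\hat t)\mid x,t]/f(t)$ with respect to $\nu_x$. By the above, this tends to one in $\nu$-probability. Finally, $\E\mathcal K\le(1-2\delta)(1+\beta\phi_n(0))$ and $\Var\mathcal K\le e^{-\sqrt n}\E\mathcal K$, so $\Pr(\mathcal K>1-\delta)\to0$. Hence the expected mass of $\nu_{X^n}\wedge\tilde\nu_{X^n}$ tends to one.
\end{proof}

\subsubsection{Rate Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Let $\mathsf L$ be the message length in nats. On acceptance, $\mathsf L-\Phi=\ln t-\ln(1-2\delta)$. The law of $(x,y,\ell)$ on acceptance is dominated by $\nu$ and has mass tending to one. By~(\ref{eq:lnt}) and the Cauchy--Schwarz inequality,
\begin{equation}
\E[(\mathsf L-\Phi)1\{\text{accept}\}]\to-\gamma+\beta\kappa-\ln(1-2\delta).
\end{equation}
On escape, the selected time is at most $r\mathsf E/\alpha$. The function $\chi$ is nondecreasing in $v$, and $\ln(2\sqrt{nV})\le c_n$. Thus
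\begin{equation}
\mathsf L-\Phi\le(j+1)\beta+\ln\mathcal K'+|Z|+2|\ln\mathsf E|+2\ln\frac1{\alpha(X^n)} .
\end{equation}
Take expectations on the escape event, whose probability tends to zero. The variable $\mathcal K'$ is independent of this event, and $\E\ln\mathcal K'\le0$. The last term contributes $2\E[\alpha\ln(1/\alpha)]\to0$. The other terms contribute $o(1)$ by Cauchy--Schwarz. Since $\E\Phi=A_n$, letting $n\to\infty$ and then $j\to\infty$ proves the theorem.
\end{proof}

\section{Converse}
We first bound the source probability that a single codeword can cover. We then bound what a whole codebook can cover, and finally convert this into a bound on the length.

\subsection{A Single Codeword}
\begin{lemma}\label{lem:local}
For every $C>C_h$ there are functions $e_n\ge0$ with $\sup_n\E e_n(Y^n)<\infty$ and $\E e_n(Y^n)\to0$ such that, for all $y\in\mathcal Y^n$ and $\tau\in\R$,
\begin{equation}\label{eq:local}
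\Pr\big(\imath(X^n;y)\ge\tau\big)\le e^{-\tau}\Big(C\phi_n(\tau-m(y))+\frac{e_n(y)}{\sqrt n}\Big),\qquad X^n\sim p_{X^n}.
\end{equation}
\end{lemma}
\begin{proof}
We may set $e_n=\infty$ on a null set of words. Choose $h'>h$ with $C_{h'}=C$. By Graham and Vaaler~\cite{GV}, the function $e^{-s}1\{s\ge0\}$ has a continuous integrable majorant $M$ with $\int M=h'/(1-e^{-h'})=C$ whose Fourier transform $\hat M(\theta)=\int M(s)e^{-\ii\theta s}ds$ vanishes for $|\theta|\ge2\pi/h'$.

Let $\varphi_y$ and $v(y)$ be the characteristic function and variance of the single-letter variable $\imath(X;Y)-m(Y)$ given $Y=y$. By a change of measure, the left side of~(\ref{eq:local}) is at most $e^{-\tau}\E[M(\imath-\tau)\mid Y^n=y]$. Fourier inversion of $M$ and of $\phi_n$ then gives~(\ref{eq:local}) with
\begin{equation}
e_n(y)=\frac1{2\pi}\int\Big|\hat M\big(\theta/\sqrt n\big)\prod_{i=1}^n\varphi_{y_i}\big(\theta/\sqrt n\big)-Ce^{-V\theta^2/2}\Big|\,d\theta .
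\end{equation}
We have $|\varphi_y(\theta)-e^{-v(y)\theta^2/2}|\le v(y)\theta^2$. Dominated convergence therefore gives $\E|\varphi_Y(\theta)-e^{-v(Y)\theta^2/2}|=o(\theta^2)$ as $\theta\to0$. Together with the law of large numbers for $v(Y_i)$, this shows that the expected integrand tends to zero for each $\theta$.

It also shows that $\rho(\theta)=\E|\varphi_Y(\theta)|=1-V\theta^2/2+o(\theta^2)$. By the definition of the span, the continuous function $\rho$ is less than one for $0<|\theta|\le2\pi/h'$. Hence $\rho(\theta)\le e^{-c\theta^2}$ on this range, for some $c>0$. The expected integrand is thus at most $Ce^{-c\theta^2}+Ce^{-V\theta^2/2}$, and dominated convergence finishes the proof.
\end{proof}

\subsection{A Whole Codebook}
Suppose $p_{XY}$ is $\epsilon$-diffusive, and fix $X'$ as in Definition~\ref{def:diff}. Call a triple $(x,x',y)$ \emph{good} if $r(x,y)$ and $r(x',y)$ are positive and $|\imath(x';y)-\imath(x;y)|\le\epsilon$, and \emph{bad} otherwise. Let $d(x,x',y)=\imath(x';y)-\imath(x;y)$ on good triples and $d=0$ on bad ones. Exchanging $x$ and $x'$ preserves goodness and changes the sign of $d$. Put $\sigma^2=\E d(X,X',Y)^2>0$, and define the bounded functions
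\begin{equation}
F_1=d^2/\sigma^2,\qquad F_2=(e^d-1)/\sigma^2,\qquad F_3=1\{\text{bad}\}/\sigma^2 .
\end{equation}
Then $\E F_1=1$ and $\E F_3<\epsilon$. Also $\E F_2=0$, because $\sigma^2\E F_2$ is the integral of the antisymmetric function $1\{\text{good}\}(r(x',y)-r(x,y))$ against $p_{XX'}\times p_Y$.

Call a word $y$ \emph{typical} if $\int r(x,y_i)p_X(dx)=1$ for all $i$, and $\frac1n\sum_i\E[F_k\mid Y=y_i]$ is within $\epsilon/2$ of $\E F_k$ for $k=1,2,3$. The word $Y^n$ is typical with probability tending to one.

\begin{lemma}[Poisson Bound]\label{lem:poisson}
For every $\eta\in(0,1)$ there is an $\epsilon>0$ with the following property. Let $p_{XY}$ be $\epsilon$-diffusive and $\lambda>0$. For each $n$, let $(y_a,\tau_a)_a$ be a countable family of typical words and real thresholds, and put $\xi_a=\imath(X^n;y_a)-\tau_a$. Suppose that
\begin{equation}\label{eq:hyp}
\sum_ae^{-\tau_a}=o(n),\qquad\limsup_n\sum_a\Pr(\xi_a\ge j)\le\lambda e^{-j}\quad\text{for all }j\in\Z .
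\end{equation}
Then $\liminf_n\Pr(\xi_a<0\text{ for all }a)\ge e^{-\lambda}-\eta$.
\end{lemma}
\begin{proof}
Let $\bX=(X_i,X_i')_{i\le n}$ consist of i.i.d.\ copies of $(X,X')$. Call the index $a$ \emph{regular} if $\frac1n\sum_iF_k(X_i,X_i',y_{a,i})$ is within $\epsilon$ of $\E F_k$ for $k=1,2,3$. Under the law of $\bX$ tilted by $r(X^n,y_a)$, the pairs are independent with laws $p_{XX'|Y=y_{a,i}}$. Under that law, Chebyshev's inequality shows that $a$ is irregular with probability $O(1/n)$, uniformly in $a$. For a fixed channel and fixed $j$, therefore,
\begin{equation}
\sum_a\Pr(\xi_a\ge j,\ a\text{ irregular})\le e^{-j}\sum_ae^{-\tau_a}\,O(1/n)\to0 .
\end{equation}

Suppose the lemma fails for some $\eta$. There are then counterexamples with $\epsilon\to0$. Their parameters $\lambda$ are at most $\ln(1/\eta)$, so we may assume that they converge, and we denote the limit by $\lambda$. Choose from each counterexample one sufficiently large block length at which the conclusion fails. This gives a sequence along which $\epsilon\to0$, $n\sigma^2\to\infty$, and, for every $j\in\Z$,
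\begin{equation}\label{eq:seq}
\limsup\sum_a\Pr(\xi_a\ge j)\le\lambda e^{-j},\qquad\sum_a\Pr(\xi_a\ge j,\ a\text{ irregular})\to0,
\end{equation}
while $\limsup\Pr(\xi_a<0\text{ for all }a)\le e^{-\lambda}-\eta$. Unless stated otherwise, limits below are taken along this sequence.

Fix a positive integer $t$ divisible by $4$. Independently of $\bX$, let $S$ contain each coordinate independently with probability $p=t/(n\sigma^2)$. Obtain $\tilde\bX$ by exchanging $X_i$ and $X_i'$ for $i\in S$, and let $\tilde\xi_a$ be the resulting scores. By exchangeability,
\begin{equation}\label{eq:rev}
(\bX,\tilde\bX,S)\overset{d}{=}(\tilde\bX,\bX,S).
\end{equation}
Write
\begin{equation}
d_a(i)=d(X_i,X_i',y_{a,i}),\qquad W_a=\sum_{i\in S}d_a(i),\qquad Q_{ab}=\frac1{n\sigma^2}\sum_{i=1}^nd_a(i)d_b(i).
\end{equation}
The matrix $Q$ and the set of bad coordinates of each $a$ are the same for $\bX$ and $\tilde\bX$. If $S$ contains no bad coordinate of $a$, then $\tilde\xi_a=\xi_a+W_a$. Let $N_t$ denote a $N(-t/2,t)$ variable.

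\emph{Step 1: The increments are Gaussian.}
Condition on $\bX$, and consider regular indices with finite scores. The probability that $S$ contains a bad coordinate of $a$ is at most $2t\epsilon$. Since $|e^d-1-d-d^2/2|\le\epsilon d^2$, the mean of $W_a$ is $-t/2+O(t\epsilon)$. The covariance of $W_a$ and $W_b$ is $(1-p)tQ_{ab}$, and $|Q_{aa}-1|\le\epsilon$. The summands are independent across coordinates and bounded by $\epsilon$.

Take any sequence of arrays and of $N$-tuples of such indices, with $N$ fixed. Along a subsequence, the corresponding submatrices of $Q$ converge. By the Lindeberg--Feller theorem, the vector $(\tilde\xi_a-\xi_a)_a$ then converges to a Gaussian vector with marginals $N_t$ and covariance $t\lim Q$. The marginals are continuous, so the joint distribution functions converge uniformly. In particular,
\begin{equation}\label{eq:clt}
\Pr(\tilde\xi_a-\xi_a<z\mid\bX)=\Pr(N_t<z)+o(1),
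\end{equation}
uniformly in $z$, the array and the regular index $a$.

Slepian's inequality~\cite{Slepian} states that a Gaussian vector with nonnegative covariances satisfies $\Pr(G_a<z_a\text{ for all }a)\ge\prod_a\Pr(G_a<z_a)$. Put $p_a=\Pr(\tilde\xi_a\ge0\mid\bX)$, and let $\zeta'\to0$ be any deterministic sequence. The same subsequence argument gives
\begin{equation}\label{eq:slep}
\Pr(\tilde\xi_a<0\text{ for all }a\in\mathcal A\mid\bX)\ge\prod_{a\in\mathcal A}(1-p_a)-o(1),
\end{equation}
uniformly over arrays and over sets $\mathcal A$ of at most $N$ such indices on which $Q_{ab}\ge-\zeta'$.

\emph{Step 2: High scores come from a bounded depth.}
For integers $j$ and $K$, let $\mathcal E(j,K)$ be the event that some $a$ with $\tilde\xi_a\ge j$ has $\xi_a<-K$, or has a bad coordinate in $S$, or is irregular for $\bX$. By~(\ref{eq:rev}), the expected number of indices of the first two kinds is
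\begin{equation}
\sum_a\Pr\big(\xi_a\ge j,\text{ and }\tilde\xi_a<-K\text{ or }S\text{ contains a bad coordinate of }a\big).
\end{equation}
We bound this using~(\ref{eq:seq}) and Step 1. Any remaining index is irregular with $\xi_a\ge-K$, and such indices are negligible by~(\ref{eq:seq}). Thus
\begin{equation}\label{eq:depth}
\limsup\Pr(\mathcal E(j,K))\le\lambda e^{-j}\Pr(N_t<-K-j).
\end{equation}

\emph{Step 3: Competitors are not negatively correlated.}
We claim that for every positive integer $K$ and every $\zeta>0$,
\begin{equation}\label{eq:pos}
\Pr\big(\exists\,a,b:\ \xi_a\ge-K,\ \xi_b\ge-K,\ Q_{ab}\le-\zeta\big)\to0 .
\end{equation}
This probability does not depend on $t$. Since the exchange preserves $Q$, it is unchanged when $\xi$ is replaced by $\tilde\xi$.

For $|d|,|d'|\le\epsilon$ we have $e^{d+d'}-1=(e^d-1)+(e^{d'}-1)+dd'+O(\epsilon|dd'|)$. For regular $a$ and $b$, regularity and Cauchy--Schwarz therefore give
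\begin{equation}\label{eq:mgf}
\E[e^{W_a+W_b}\mid\bX]\le\exp\Big(p\sum_i\big(e^{d_a(i)+d_b(i)}-1\big)\Big)\le e^{t(Q_{ab}+O(\epsilon))}.
\end{equation}
Let $\Sigma=\sum_ae^{\xi_a}1\{-t\le\xi_a<t\}$. Splitting $[-t,t)$ into unit intervals and using~(\ref{eq:seq}) gives $\limsup\E\Sigma\le2e\lambda t$.

Exclude the three events $\mathcal E(-K,t)$, $\{\exists\,a:\xi_a\ge t\}$ and $\{\Sigma>t^2\}$. Every $a$ with $\tilde\xi_a\ge-K$ is then regular, contributes to $\Sigma$, and satisfies $\xi_a+W_a\ge-K$. Given $\bX$, Markov's inequality and~(\ref{eq:mgf}) show that the expected number of pairs of such indices with $Q_{ab}\le-\zeta$ is at most $e^{2K}\Sigma^2e^{-t(\zeta-O(\epsilon))}$. The upper limit of the probability in~(\ref{eq:pos}) is thus at most
\begin{equation}
\lambda e^K\Pr(N_t<K-t)+\lambda e^{-t}+\frac{2e\lambda}{t}+e^{2K}t^4e^{-\zeta t}.
\end{equation}
Letting $t\to\infty$ proves~(\ref{eq:pos}).

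\emph{Step 4: Comparison with independent scores.}
Fix $t$, $K$ and $N$, and let $\mathcal A=\{a:\xi_a\ge-K\}$. Choose $\zeta'\to0$ slowly enough that~(\ref{eq:pos}) holds with $\zeta'$ in place of $\zeta$. Let $\mathcal G$ be the event that $|\mathcal A|\le N$ and that all $a,b\in\mathcal A$ are regular and satisfy $\xi_a<t/4$ and $Q_{ab}\ge-\zeta'$. By~(\ref{eq:seq}),
\begin{equation}
\limsup\Pr(\mathcal G^c)\le\lambda e^K/N+\lambda e^{-t/4}.
\end{equation}
On $\mathcal G$, (\ref{eq:clt}) eventually gives $p_a\le\delta_t:=2\Pr(N_t\ge-t/4)<1$ for all $a\in\mathcal A$. The product in~(\ref{eq:slep}) is then at least $\exp(-\sum_ap_a/(1-\delta_t))$, where the sum may be taken over all indices. Moreover, $\E\sum_ap_a=\sum_a\Pr(\xi_a\ge0)\le\lambda+o(1)$. Outside $\mathcal E(0,K)$, only members of $\mathcal A$ can have $\tilde\xi_a\ge0$. Jensen's inequality and~(\ref{eq:depth}) now yield
\begin{equation}
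\liminf\Pr(\tilde\xi_a<0\text{ for all }a)\ge e^{-\lambda/(1-\delta_t)}-\frac{\lambda e^K}{N}-\lambda e^{-t/4}-\lambda\Pr(N_t<-K).
\end{equation}
Let $N\to\infty$, then $K\to\infty$, then $t\to\infty$. The right side tends to $e^{-\lambda}$. Since $\tilde\xi$ and $\xi$ have the same law, this contradicts the choice of the sequence.
\end{proof}

\subsection{From Covering to Length}
A \emph{length function} for a code is a measurable family $\ell_u:\mathcal Y^n\to[0,\infty]$ with $\sum_ye^{-\ell_u(y)}\le1$ such that $\ell=\ell_U(Y^n)$ is almost surely finite. One example is $\ell^*_u(y)=-\ln\Pr(Y^n=y\mid U=u)$, whose mean is $H(Y^n|U)$. Another is $\beta$ times the length of the shortest message that has positive probability given $u$ and decodes to $y$. The latter takes its finite values in $\beta\Z$ and is at most the message length in nats. With $\Xi=\Phi-\ell$, we have
\begin{equation}\label{eq:identity}
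\E\ell=A_n-\E\Xi .
\end{equation}

\begin{lemma}\label{lem:tail}
For any sequence of simulating codes and length functions, the positive parts $\Xi^+$ are uniformly integrable, and for every $s\in\R$,
\begin{equation}\label{eq:tail1}
\limsup_n\Pr(\Xi\ge s)\le C_he^{-s}.
\end{equation}
If $p_{XY}$ is $\epsilon$-diffusive, with $\epsilon$ and $\eta$ as in Lemma~\ref{lem:poisson}, then also
\begin{equation}\label{eq:tail2}
\limsup_n\Pr(\Xi\ge s)\le1-\exp(-C_he^{-s})+\eta .
\end{equation}
\end{lemma}
\begin{proof}
Fix $C>C_h$ and put $D=\imath-\ell+c_n$, so that $\Xi=D+Z^2/2$. Kraft's inequality gives $\Pr(\ell\le\ell^*-v)\le e^{-v}$. Since $X^n$ is independent of $U$, a union bound and Lemma~\ref{lem:local} give
\begin{equation}
\Pr(\imath\ge\ell^*-c_n+v)\le\E\sum_ye^{-\ell_U^*(y)}e^{c_n-v}\Big(Ce^{-c_n}+\frac{e_n(y)}{\sqrt n}\Big)=e^{-v}\big(C+\sqrt{2\pi V}\,\E e_n(Y^n)\big).
\end{equation}
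Hence $\Pr(D\ge2v)=O(e^{-v})$ uniformly in $n$. The variables $Z^2$ are uniformly integrable, because $Z$ converges in law to $N(0,1)$ and $\E Z^2=1$. This proves the first claim.

Fix $K,\delta>0$, and choose $\delta_n\to0$ with $\Pr(e_n(Y^n)>\delta_n)\to0$. For each $u$, put $z(y)=(\ell_u(y)-m(y))/\sqrt{nV}$. Consider the countable family of words with $|z(y)|\le K+1$ and $e_n(y)\le\delta_n$. In the $\epsilon$-diffusive case, keep only the typical ones. Give the word $y$ the threshold
\begin{equation}
\tau_y=\ell_u(y)-c_n-z(y)^2/2+s-\delta,\qquad\text{so that}\qquad e^{-\tau_y}=\frac{e^{-\ell_u(y)}e^{\delta-s}}{\phi_n(\ell_u(y)-m(y))}.
\end{equation}
For fixed $j$ we have $\tau_y+j-\ell_u(y)=O(\ln n)$. Hence $\phi_n(\tau_y+j-m(y))/\phi_n(\ell_u(y)-m(y))\to1$ uniformly over the family. Lemma~\ref{lem:local} and Kraft's inequality give, uniformly in $u$,
\begin{equation}
\sum_ye^{-\tau_y}=O(\sqrt n),\qquad\sum_y\Pr\big(\imath(X^n;y)\ge\tau_y+j\big)\le(C+o(1))e^{\delta-s-j}.
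\end{equation}
Thus~(\ref{eq:hyp}) holds with $\lambda=Ce^{\delta-s}$ along any sequence of values of $u$. Let $\Pi_n$ be the supremum over $u$ of the probability that $\imath(X^n;y)\ge\tau_y$ for some $y$ in the family. The union bound gives $\limsup\Pi_n\le\lambda$. In the $\epsilon$-diffusive case, Lemma~\ref{lem:poisson} gives $\limsup\Pi_n\le1-e^{-\lambda}+\eta$.

On the event $\{\Xi\ge s,\ |Z|\le K,\ D\le K\}$ the variable $D$ is bounded, so $z(Y^n)-Z=(c_n-D)/\sqrt{nV}\to0$ uniformly. For large $n$, this event therefore implies $|z(Y^n)|\le K+1$ and
\begin{equation}
\imath-\tau_{Y^n}=D+z(Y^n)^2/2-s+\delta\ge0 .
\end{equation}
The other conditions for $Y^n$ to belong to the family hold with probability tending to one. Hence
\begin{equation}
\Pr(\Xi\ge s)\le\Pi_n+\Pr(|Z|>K)+\Pr(D>K)+o(1).
\end{equation}
Let $n\to\infty$, and then $K\to\infty$, $\delta\to0$ and $C\downarrow C_h$.
\end{proof}

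\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By uniform integrability, for every real $s_1$,
\begin{equation}\label{eq:integrate}
\limsup_n\E\Xi\le s_1+\int_{s_1}^\infty\limsup_n\Pr(\Xi\ge s)\,ds .
\end{equation}
With $s_1=\ln C_h$, (\ref{eq:tail1}) bounds the right side by $1+\ln C_h$. Applying~(\ref{eq:identity}) to $\ell^*$ proves i).

For ii), we have $C_h\le e^h\le e^\epsilon$ by Lemma~\ref{lem:arith}. Given $\eta$, for all sufficiently small $\epsilon$ the integrand in~(\ref{eq:integrate}) is thus at most
\begin{equation}
\min\big\{e^{\epsilon-s},\ 1-\exp(-e^{\epsilon-s})+\eta\big\}.
\end{equation}
This bound does not depend on the channel. As $\epsilon,\eta\to0$, dominated convergence shows that the resulting bound in~(\ref{eq:integrate}) tends to $\E\max(G,s_1)$, which tends to $\gamma$ as $s_1\to-\infty$. This proves the claim for $H_n$.

For $L_n$, take the length function with values in $\beta\Z$, and write $[s]=s_0+\beta\lfloor(s-s_0)/\beta\rfloor$. For every integer $k_1$,
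\begin{equation}
\E[\Xi]_{\phantom{1}}\!\le s_0+k_1\beta+\beta\sum_{k>k_1}\Pr(\Xi\ge s_0+k\beta),
\end{equation}
where the left side is the mean of the rounded variable $[\Xi]$. The preceding argument, with this sum in place of the integral, shows that for small $\epsilon$ the upper limit of this mean exceeds the mean of $[G]$ by at most $\delta$. By the definition of $\psi$, the mean of $[G]$ is $\gamma-\beta(\frac12+\kappa)$. Finally, $\Xi\equiv\Phi$ modulo $\beta$, so Lemma~\ref{lem:equi} gives $\E(\Xi-[\Xi])\to\beta/2$. Thus $\limsup_n\E\Xi\le\gamma-\beta\kappa+\delta$, and~(\ref{eq:identity}) completes the proof.
\end{proof}

\appendix
\begin{lemma}\label{lem:examples}
The distribution $p_{XY}$ is diffusive in each of the following cases.
\begin{enumerate}[i)]
\item $\mathcal X=\R^d$, $p_X$ is not purely atomic, and the channel densities $p_x$ satisfy, for $p_X$-almost every $x$,
\begin{equation}
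\big\|\sqrt{p_{x+v}}-\sqrt{p_x}-\tfrac12\langle v,S_x\rangle\sqrt{p_x}\big\|_2=o(|v|),
\end{equation}
where the Fisher information $J_x=\int S_xS_x^{\mathsf T}p_x$ is finite and positive definite.
\item $\mathcal Y$ is finite and the law of $p_{Y|X}(\cdot|X)$ is not purely atomic.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\epsilon$. In each case we choose a set $A$ of positive probability. We put $X'=X$ if $X\notin A$, and otherwise draw $X'$ afresh from $p_X(\cdot|A)$. This pair is exchangeable.

i) Condition on $X=x$ and $X'=x+v$. Then $e^{\Delta/2}-1=\frac12\langle v,S_x\rangle+o(|v|)$ in $L^2(p_x)$. The variables $(e^{\Delta/2}-1)^2/|v|^2$ are therefore uniformly integrable as $v\to0$, which gives $\Pr(|\Delta|>\epsilon)=o(|v|^2)$. Fatou's lemma gives $\E[\Delta^21\{|\Delta|\le\epsilon\}]\ge v^{\mathsf T}J_xv-o(|v|^2)$.

Let $B_k$ be the set of $x$ for which~(\ref{eq:diff}) holds conditionally for $p_X$-almost every $x'$ with $0<|x'-x|\le1/k$. By the above, almost every $x$ lies in some $B_k$. Hence some $B_k$ has an atomless subset $A$ of positive probability and diameter at most $1/k$. Integrating over $A\times A$ gives~(\ref{eq:diff}).

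ii) Partition the rows into countably many classes, so that rows in one class have the same support and their entries on it have log-ratios at most $\epsilon$. Some class carries positive non-atomic mass. Let $A$ be its preimage. Then $|\Delta|\le\epsilon$ almost surely and $\Pr(\Delta\ne0)>0$.
\end{proof}

\begin{lemma}\label{lem:arith}
An $\epsilon$-diffusive distribution has $h\le\epsilon$. A diffusive distribution is aperiodic.
\end{lemma}
\begin{proof}
The law of $(X',Y)$ is absolutely continuous with respect to $p_X\times p_Y$. Any almost sure property of $(X,Y)$ therefore also holds for $(X',Y)$ on the event $r(X',Y)>0$. If $h>0$, it follows that $\Delta\in h\Z$ whenever $\Delta$ is finite. By~(\ref{eq:diff}), $\Pr(0<|\Delta|\le\epsilon)>0$, so $h\le\epsilon$.

Suppose a diffusive $p_{XY}$ is not aperiodic. Then $\imath(X;Y)\in a(X)+h'\Z$ almost surely, for some function $a$ and some $h'>0$. Take $\epsilon<\min(h',1)/2$. Given $(X,X')$, the variable $\Delta$ has at most one possible value $d$ in $[-\epsilon,\epsilon]$. Since $\E[e^\Delta\mid X,X']\le1$, its conditional probability $\pi_0$ satisfies $1-\pi_0\ge(e^d-1)\pi_0$. Thus
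\begin{equation}
\Pr(|\Delta|>\epsilon)\ge\E[\Delta1\{0<\Delta\le\epsilon\}].
\end{equation}
On the other hand, exchangeability gives
\begin{equation}
\E[\Delta^21\{|\Delta|\le\epsilon\}]=\E[\Delta^2(1+e^\Delta)1\{0<\Delta\le\epsilon\}]\le3\epsilon\E[\Delta1\{0<\Delta\le\epsilon\}].
\end{equation}
Since $3\epsilon^2<1$, these two bounds contradict~(\ref{eq:diff}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Here $\imath(X;Y)=-X\ln q-\ln p_Y(Y)$, so $V=v(\ln q)^2$ with $v=\E\Var(X|Y)>0$. For every $0\le w\le n$ and $k\ge1$, let $U$ contain an independent uniform matrix $M_{w,k}\in\mathbb F_q^{w\times n}$ and an independent uniform vector $s_{w,k}\in\mathbb F_q^w$.

Let $W=\sum_iX_i$. Let $K$ be the first $k$ for which the columns of $M_{W,k}$ indexed by the support of $X^n$ are linearly independent. Output the unique $Y^n$ that vanishes off this support and satisfies $M_{W,K}Y^n=s_{W,K}$. Given $X^n$ and the matrices, $Y^n$ is uniform among the vectors vanishing off the support, so the simulation is exact. Given $W=w$, the index $K$ is geometric with success probability $\prod_{j\le w}(1-q^{-j})$. Hence $H(K|W)\le\delta_q$, where $\delta_q$ is the entropy of the geometric law with success probability $\prod_{j\ge1}(1-q^{-j})$. This entropy tends to zero as $q\to\infty$.

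Consider the weights
\begin{equation}
\mu_U(w,k,y)=\Pr(W=w,K=k,Y^n=y)\,q^w\,1\{M_{w,k}y=s_{w,k}\}.
\end{equation}
Their total mass has expectation one. Using the inequalities of Gibbs and Jensen, and $H(Y^n|X^n)=\E W\ln q$, we obtain
\begin{align}
H(Y^n|U)&\le\E[-\ln\mu_U(W,K,Y^n)]=H(W,K,Y^n)-H(Y^n|X^n)\\
&\le nI+H(W|Y^n)+\delta_q .
\end{align}
The maximum entropy bound for integer variables and Jensen's inequality give $H(W|Y^n)\le\frac12\ln(2\pi e(nv+\frac1{12}))$. Therefore $H_n\le A_n-\ln\ln q+\delta_q+o(1)$.
\end{proof}
\end{document}
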